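\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,mdframed}
\mdfdefinestyle{boxed}{backgroundcolor=black!5,hidealllines=true,skipabove=6pt,skipbelow=6pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{The Optimal Auction for Two Uniform Goods:\\ A Transport Formula, and No Algebraic One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller offers two goods to $n\ge2$ additive bidders whose values are independent and uniform on $[0,1]$. We prove that no revenue-optimal Bayesian auction for this market can be described by finitely many polynomial equations and inequalities. The same holds if the description may use real powers and arbitrary analytic functions on compact boxes. With one bidder, or with one good, linear inequalities suffice. We also give the formula that does hold. The optimal interim menu is one third of the sum of a separable cost and a Brenier potential, both determined by one distribution function that minimizes an explicit strongly convex functional. The formula yields the geometry of the optimal auction, and the impossibility comes from a singularity at the point where the boundary of the excluded types meets the diagonal.
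\end{abstract}

\section{Introduction}

We consider a revenue-maximizing seller with two goods and $n\ge 2$ additive bidders. All $2n$ values are independent and uniform on $[0,1]$, and truthful bidding is required to be a Bayesian equilibrium.

With a single good, a second-price auction with reserve $1/2$ is optimal~\cite{Mye81}. With a single bidder, it is optimal to charge $2/3$ for either good and $(4-\sqrt2)/3$ for both~\cite{MV06}. Posted bundle prices remain optimal for one bidder and any number of uniform goods~\cite{GK18,BC26}.

Daskalakis, Deckelbaum and Tzamos~\cite{DDT17} characterized optimal mechanisms for one buyer. They ended by posing the extension to several bidders as a major open problem, and named two bidders and two uniform goods as an unsolved case. Since then a strong dual has been found~\cite{KSTZ22}, and Yin~\cite{Yin26} has shown that optimal auctions for uniform values rank bidders by continuous virtual values. Those virtual values are defined through a multi-dimensional screening problem for which no formula was known. It has remained open whether an optimal auction can be written down in finite terms, as in the two cases above.

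We show that it cannot be written down in algebraic or analytic terms, and we solve the screening problem by optimal transport. We describe the two results in the order in which they are proved, and then turn to earlier work.

\paragraph{A Transport Formula.} From the point of view of one bidder, competition acts like a convex production cost $C$ that is separable across goods. Theorem~\ref{thm:formula} gives the optimal tariff for such a cost:
\[
p=\tfrac13(\Psi+C).
\]
Here $\Psi$ is the dual potential of one classical quadratic transport problem. Its source is the uniform measure on a square. Its target is an atom at the origin plus a product measure, whose factors have the marginal cost as their distribution function. The dual of~\cite{DDT17} verifies a mechanism that has been guessed; this transport problem produces the mechanism. The distribution of winning probabilities also has an explicit expression. Theorem~\ref{thm:auction} uses it to identify the right marginal cost, and Theorem~\ref{thm:regions} describes the resulting partition of the type space.

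\paragraph{No Algebraic Optimal Auction.} Our main result, Theorem~\ref{thm:main}, states that for every $n\ge2$ no optimal auction has a \emph{tame} allocation rule. Tame rules include all those specified by finitely many polynomial equations and inequalities with real coefficients. They may also use quantifiers, real powers, and analytic functions restricted to compact boxes. This covers affine maximizers, mixed bundling with reserves, maximizers of piecewise algebraic virtual values, and rules computed by finite neural networks with ReLU, sigmoid or softmax units. Randomization, asymmetry and the choice of tie-breaking do not help.

In particular, no extension of Myerson's theory can return a piecewise algebraic optimal auction whenever the densities are polynomial. It would fail for constant densities, two bidders and two goods. The theorem does not exclude formulas that use the logarithm near zero. Section~\ref{sec:tame} explains why we expect such a term.

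\paragraph{Related Work.} The closest paper is Yin's~\cite{Yin26}, which treats any number $d\ge2$ of uniform goods. He prices the supply constraints by a probability measure and proves that the optimal measure and the optimal interim utility are unique. He also obtains the virtual-value rule, the identity~\eqref{eq:identity} below, the revenue as a moment of the optimal measure, and the exclusion probability $1/(d+1)$. The corresponding parts of Theorems~\ref{thm:formula} and~\ref{thm:auction} are his, and the first-order argument in Theorem~\ref{thm:auction} parallels his. We derive them again from the transport formula to keep the paper self-contained. What we add is the formula for the menu, the law of the winning probabilities, the explicit functional, the geometry, and the impossibility theorem.

Kolesnikov, Sandomirskiy, Tsyvinski and Zimin~\cite{KSTZ22} proved duality with Beckmann's flow problem. Their simulations for two uniform goods suggested that the optimum is not given by an elementary function, and Theorem~\ref{thm:main} proves a version of this. For finite type spaces, optimal auctions are computable~\cite{CDW12}, and for two goods with binary values they are explicit~\cite{Yao17}. Under dominant strategies, Okada and Mikami~\cite{OM26} showed that an affine maximizer is optimal for two bidders and two goods uniform on $[c,c+1]$, if $c$ is large or sale is mandatory. Rubinstein and Zhou~\cite{RZ23} exhibited a single-buyer optimum that is not semialgebraic. There the density is itself transcendental, and the solution is a formula in the Lambert function.

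Two of our ideas come from elsewhere. The Euler--Lagrange equation of the screening problem has the form of the toric $J$-equation of K\"ahler geometry~\cite{Yao14}, and our passage to a Monge--Amp\`ere equation is the real analogue of Chen's reduction on complex surfaces~\cite{Che00}. The proof of Lemma~\ref{lem:super} follows the entropic approach of~\cite{FGP20,GS25} to properties of Brenier maps.

\section{Revenue Maximization with Several Bidders}

Each bidder's type is uniform on $X=[0,1]^2$. We write $|S|$ for the area of $S$. An auction consists of payments and a measurable \emph{allocation rule} $P_{ik}:X^n\to[0,1]$ with $\sum_iP_{ik}\le1$, where $P_{ik}$ is the probability that bidder $i$ receives good $k$. Averaging over the rivals' types gives bidder $i$'s \emph{interim allocation} and \emph{interim utility} $v_i$.

All auctions are required to be Bayesian incentive compatible and interim individually rational. Then $v_i$ is convex and nonnegative, and the interim allocation at $x$ is a subgradient of $v_i$ at $x$~\cite{Roc87}. The expected revenue is
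\begin{equation}\label{eq:rev}
\sum_{i=1}^n\int_X(x\cdot\nabla v_i-v_i)\,dx .
\end{equation}
An auction is \emph{optimal} if it maximizes~\eqref{eq:rev}. Throughout, put
\[
B(q)=q^{1/(n-1)},\qquad q\in[0,1].
\]
We use Border's theorem in the form of~\cite{HR15}.

\begin{lemma}\label{lem:border}
Let $a:X\to[0,1]$ be measurable with distribution function $F$. If $\int_c^1(F-B)\ge0$ for all $c\in[0,1]$, then one good can be allocated so that every bidder who reports $x$ wins with interim probability $a(x)$.
\end{lemma}
\begin{proof}
By~\cite{Bor91} it suffices that $\int_Sa\le(1-(1-|S|)^n)/n$ for all measurable $S$. With $c=(1-|S|)^{n-1}$,
\[
\int_Sa\le c|S|+\int_c^1(1-F)\le c(1-B(c))+\int_c^1(1-B)=\frac{1-B(c)^n}{n}.\qedhere
\]
\end{proof}

\section{The Transport Formula}

\subsection{Transport Preliminaries}

Let $\nu$ be a probability measure on $[0,1]$, and let $h:\R\to[0,1]$ be its distribution function. The measure $3\delta_0+\nu\otimes\nu$ has mass four, as does Lebesgue measure on $[0,2]^2$. By Brenier's theorem~\cite{Bre91}, there is a unique continuous convex $\Phi:[0,2]^2\to\R$ with $\Phi(0)=0$ whose gradient pushes the latter measure to the former. It is symmetric, nonnegative, nondecreasing, and $1$-Lipschitz in each coordinate.

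\begin{definition}[Transport data of $\nu$]
For $q\in\R^2$ and $c\in\R$ let
\[
\Psi(q)=\max_{z\in[0,2]^2}\{q\cdot z-\Phi(z)\},\qquad
\psi(c)=\int\Psi(c,q_2)\,d\nu(q_2),\qquad
T(\nu)=\int_{[0,2]^2}z\cdot\nabla\Phi\,dz .
\]
With $\psi'\in[0,2]$ the right derivative of the convex function $\psi$, let
\begin{equation}\label{eq:F}
F_\nu(c)=\frac{3+4h(c)+\psi'(c)}{9},\qquad c\in[0,1].
\end{equation}
\end{definition}

By uniqueness and the Arzel\`a--Ascoli theorem, weak convergence of $\nu$ implies uniform convergence of $\Phi$ and $\Psi$. It therefore implies convergence of $T(\nu)$ and almost everywhere convergence of $F_\nu$. The next lemma is proved in Appendix~\ref{app:super}.

\begin{lemma}\label{lem:super}
$\Psi$ is submodular on $\R^2$.
\end{lemma}

\subsection{One Buyer and a Production Cost}

\begin{theorem}[Transport Formula]\label{thm:formula}
Suppose that $h$ is Lipschitz on $\R$. Define
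\[
C(q)=\int_0^{q_1}h+\int_0^{q_2}h,\qquad p=\frac{\Psi+C}{3},\qquad u(x)=\max_{q\in[0,1]^2}\{x\cdot q-p(q)\},
\]
and let $Z=\{x\in X:u(x)=0\}$.
\begin{enumerate}
\item The function $u$ is nonnegative, convex, nondecreasing, symmetric and supermodular. Moreover $Z=\frac13\{\Phi=0\}$, so $Z\subset[0,2/3]^2$ and $|Z|=1/3$.
\item The \emph{virtual value} $\varphi(x)=(h(q_1),h(q_2))$ is the same for all maximizers $q$ at $x$. It is continuous on $X$, and $\varphi_k(x)=x_k$ whenever $x_k\in\{0,1\}$.
\item For every Lipschitz $v:X\to\R$,
\begin{equation}\label{eq:identity}
\int_X(x\cdot\nabla v-v)=\int_X\varphi\cdot\nabla v-3\int_Zv .
\end{equation}
\item For $k=1,2$, the distribution function of $\partial_ku$ is $F_\nu$.
\end{enumerate}
In particular, $p$ is an optimal tariff for a monopolist who has cost $C$ and faces one uniform buyer.
\end{theorem}

\begin{mdframed}[style=boxed]
\textbf{Interpretation of the Formula:} Consider an auxiliary market with a mass four of consumers, whose values are uniform on $[0,2]^2$. The supply is a unit mass of lotteries $(q_1,q_2)$, with coordinates drawn independently from $\nu$. Then $\Psi$ is the price list that clears this market. The monopolist adds the production cost to this price list and divides by three.
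\end{mdframed}

\begin{proof}
\emph{Parts 1 and 2.} We have $\partial_k\Psi=0$ for $q_k<0$ and $\partial_k\Psi=2$ for $q_k>1$. Hence $\partial_kp$ equals $0$ and $1$ in these ranges, and the maximum defining $u$ is also the maximum over $\R^2$. Since $p(0)=0$, we have $u\ge0$. By Lemma~\ref{lem:super}, $x\cdot q-p(q)$ is supermodular in $(x,q)$, so its maximum over $q$ is supermodular in $x$. Convexity, monotonicity and symmetry are immediate.

If $q$ and $q'$ are both maximizers, then $p$ is affine on the segment between them. So is each convex summand of $p$, which gives $h(q_k)=h(q'_k)$. Thus $\varphi$ is well defined. It is continuous because the maximizer correspondence has a closed graph. Optimality of $q$ means
\begin{equation}\label{eq:foc}
3x-\varphi(x)\in\partial\Psi(q)\subset[0,2]^2,
\end{equation}
which gives the boundary values of $\varphi$. Finally, $q=0$ is a maximizer exactly when $3x\in\partial\Psi(0)=\{\Phi=0\}$. This set coincides almost everywhere with $\{\nabla\Phi=0\}$, which has area three.

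\emph{Part 3.} Convolve $\Psi,C,p,h,\nu$ with Gaussians of variance $\eps$, and mark the results with a subscript $\eps$. The Hessians
\[
M=D^2\Psi_\eps,\qquad N=D^2C_\eps=\operatorname{diag}(h_\eps'(q_1),h_\eps'(q_2))
\]
are positive definite. The functions $\Psi_\eps$ and $p_\eps$ differ by bounded amounts from the support functions of $[0,2]^2$ and $X$. So $\nabla\Psi_\eps$ and $\nabla p_\eps$ are diffeomorphisms from $\R^2$ onto the two open squares. Their inverses are $\nabla\Phi_\eps$ and $\nabla u_\eps$, where $\Phi_\eps$ and $u_\eps$ denote the convex conjugates of $\Psi_\eps$ and $p_\eps$. As $\eps\to0$, the functions $\Psi_\eps,\Phi_\eps,u_\eps$ converge uniformly to $\Psi,\Phi,u$, so their gradients converge almost everywhere. Also $h_\eps\to h$ uniformly and $\nu_\eps\to\nu$ in total variation.

Let $\varphi_\eps=\nabla C_\eps(\nabla u_\eps)$. Under the substitution $x=\nabla p_\eps(q)$,
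\[
dx=\tfrac19\det(M+N)\,dq,\qquad \dv\varphi_\eps=3\tr\big(N(M+N)^{-1}\big)\in[0,6].
\]
Any two $2\times2$ matrices satisfy $\tr(N\adj(M+N))-\det(M+N)=\det N-\det M$. Therefore
\begin{equation}\label{eq:square}
(\dv\varphi_\eps-3)\,dx=\tfrac13(\det N-\det M)\,dq .
\end{equation}
As in~\eqref{eq:foc}, $\max(0,3x_k-2)\le\varphi_{\eps,k}\le\min(1,3x_k)$. So the normal component of $x-\varphi_\eps$ tends to zero uniformly at $\partial X$. Integration by parts and~\eqref{eq:square} give
\begin{align*}
\int_X\big[(x-\varphi_\eps)\cdot\nabla v-v\big]
&=\int_X(\dv\varphi_\eps-3)\,v\\
&=\frac13\int v\Big(\frac{\nabla\Psi_\eps+\nabla C_\eps}{3}\Big)d(\nu_\eps\otimes\nu_\eps)
-\frac13\int_{[0,2]^2}v\Big(\frac{z+\nabla C_\eps(\nabla\Phi_\eps(z))}{3}\Big)dz .
\end{align*}
Let $\eps\to0$. The map $\nabla\Phi$ pushes Lebesgue measure on $\{\Phi>0\}$ to the absolutely continuous measure $\nu\otimes\nu$. Hence $z=\nabla\Psi(\nabla\Phi(z))$ almost everywhere on $\{\Phi>0\}$, and this part of the last integral cancels the first integral. What remains is $-\frac13\int_{\{\Phi=0\}}v(z/3)\,dz=-3\int_Zv$.

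\emph{Part 4.} Expand
\[
\det(M+N)=\det M+h_\eps'(q_1)M_{22}+h_\eps'(q_2)M_{11}+h_\eps'(q_1)h_\eps'(q_2)
\]
and integrate over $\{q_1\le c\}$. Since $\partial_k\Psi_\eps$ rises from $0$ to $2$ along every line parallel to the $k$-th axis,
\[
9\,|\{\partial_1u_\eps\le c\}|=|\{\partial_1\Phi_\eps\le c\}|+2h_\eps(c)+\int\partial_1\Psi_\eps(c,q_2)\,d\nu_\eps(q_2)+h_\eps(c).
\]
The integral is the derivative of a convex function of $c$ that converges to $\psi$. So for all but countably many $c>0$, the limit reads $9\,|\{\partial_1u\le c\}|=(3+h(c))+2h(c)+\psi'(c)+h(c)$. Right continuity gives the claim for all $c\in[0,1]$.

For the last assertion, note that $\varphi=\nabla C(\nabla u)$. For $v\ge0$, identity~\eqref{eq:identity} bounds the profit $\int(x\cdot\nabla v-v-C(\nabla v))$ by $\int(\varphi\cdot\nabla u-C(\nabla u))$, with equality at $v=u$.
\end{proof}

\subsection{The Optimal Auction}

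It remains to choose $\nu$ so that all $n$ bidders can be served from the menu $p$ at once. For a probability measure $\nu$ on $[0,1]$ define
\[
J(\nu)=\frac{8-T(\nu)}{9}+2\int_0^1\Big(\frac{3h+2h^2}{9}-Bh\Big)dq .
\]

\begin{lemma}[Strong Convexity]\label{lem:convex}
For any $\nu$ and $\tilde\nu$, with $e=\tilde h-h$,
\[
J(\tilde\nu)\ge J(\nu)+2\int_0^1(F_\nu-B)\,e+\frac29\int_0^1e^2 .
\]
\end{lemma}
\begin{proof}
Let $\Phi,\Psi$ belong to $\nu$. The Fenchel inequality and $\Psi(0)=0$ give $T(\tilde\nu)\le\int\Phi+\int\Psi\,d(\tilde\nu\otimes\tilde\nu)$, with equality when $\tilde\nu=\nu$. Hence
\[
T(\tilde\nu)-T(\nu)\le-2\int\psi'e+\int\Psi\,d\big((\tilde\nu-\nu)\otimes(\tilde\nu-\nu)\big).
\]
With $\Psi_\eps$ in place of $\Psi$, the last term equals $\iint e(q_1)e(q_2)\,\partial_{12}\Psi_\eps$. By Lemma~\ref{lem:super} we have $\partial_{12}\Psi_\eps\le0$. As $\nabla\Psi_\eps\in[0,2]^2$, the integral of $|\partial_{12}\Psi_\eps|$ along any axis-parallel line is at most $2$. Using $|e(q_1)e(q_2)|\le\frac12(e(q_1)^2+e(q_2)^2)$, we bound the term by $2\int e^2$. Now let $\eps\to0$ and substitute into $J$.
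\end{proof}

\begin{theorem}[Optimal Auction Theorem]\label{thm:auction}
The functional $J$ has a unique minimizer $\nu$. Write $F=F_\nu$.
\begin{enumerate}
\item The support of $\nu$ has maximum $1$ and minimum $q_0>0$. On the support, $F(c-)=F(c)=B(c)$. Moreover
\begin{equation}\label{eq:lip}
h(q')-h(q)\le\tfrac94\big(B(q')-B(q)\big)\qquad(0\le q\le q'\le1),
\end{equation}
so $h$ is Lipschitz and Theorem~\ref{thm:formula} applies.
\item There is an optimal auction in which every bidder faces the interim menu $p=(\Psi+C)/3$. Its revenue is $nJ(\nu)=2-2\int B^n\,d\nu$.
\item An auction is optimal if and only if every $v_i$ vanishes on $Z$ and, almost surely, each good $k$ goes to a bidder with the highest $\varphi_k$ whenever that value is positive.
\end{enumerate}
\end{theorem}

\begin{proof}
$J$ is weakly continuous, so it has a minimizer $\nu$. Given $\tilde\nu$, apply Lemma~\ref{lem:convex} at the base point $\nu_\lambda=\nu+\lambda(\tilde\nu-\nu)$ and compare with $\nu$. This gives $\int(F_{\nu_\lambda}-B)(\tilde h-h)\ge0$. Letting $\lambda\to0$,
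\begin{equation}\label{eq:vi}
\int_0^1(F-B)(\tilde h-h)\ge0 .
\end{equation}
Together with Lemma~\ref{lem:convex}, this proves uniqueness.

\emph{Part 1.} Let $\Delta(c)=\int_c^1(F-B)$. For $\tilde\nu=\delta_c$, inequality~\eqref{eq:vi} says $\Delta(c)\ge\int\Delta\,d\nu$. So $\Delta$ attains its minimum at every point of $\supp\nu$. Above $\bar q=\max\supp\nu$ we have $h=1$ and $\psi'=2$, hence $F=1$. Since $\Delta(\bar q)\le\Delta(1)=0$, this forces $\bar q=1$. Thus
\begin{equation}\label{eq:slack}
\Delta\ge0\ \text{ on }[0,1],\qquad\Delta=0\ \text{ on }\supp\nu .
\end{equation}
At $c\in\supp\nu$, the one-sided derivatives of $\Delta$ give $F(c)\le B(c)$, and also $B(c)\le F(c-)$ if $c>0$. (At $c=1$ the first inequality is trivial.) As $F\ge1/3$, we get $q_0>0$ and $F(c-)=F(c)=B(c)$. By~\eqref{eq:F}, $F-\frac49h$ is nondecreasing. So $\nu$ has no atoms, and~\eqref{eq:lip} holds for $q,q'\in\supp\nu$. The general case follows by shrinking $[q,q']$ to the extreme points of the support that it contains.

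\emph{Parts 2 and 3.} Choose a measurable maximizer $q(x)$ in the definition of $u$. By Theorem~\ref{thm:formula}(4), \eqref{eq:slack} and Lemma~\ref{lem:border}, every bidder can be given the interim allocation $q(x)$. Charging $p(q(x))$ yields an incentive compatible, individually rational auction with $v_i=u$.

For an arbitrary auction, \eqref{eq:identity} shows that the revenue is
\[
\mathbb E\sum_{i,k}\varphi_k(x^i)P_{ik}-3\sum_i\int_Zv_i\ \le\ \mathbb E\sum_k\max_i\varphi_k(x^i)=2\int(1-F^n)\,d\nu=2-2\int B^n\,d\nu ,
\]
where $x^i$ is the type of bidder $i$. Equality holds exactly under the conditions of Part 3. For our auction, Part 1 and~\eqref{eq:slack} give $n\int_{(c,1]}q\,dF=n\int_c^1q\,dB=1-B(c)^n$ for $c\in\supp\nu$. So its revenue is $2n\int q\,h(q)\,dF=2\int(1-B^n)\,d\nu$, and it is optimal.

To evaluate $J$, put $I=\int B^n\,d\nu$. On the support, $\psi'=9B-3-4h$. Integrating by parts,
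\[
T(\nu)=2\int q\,\psi'(q)\,d\nu=18I-10+2\int_0^1(3h+2h^2),\qquad\int_0^1Bh=\frac{n-1}{n}(1-I).
\]
Hence $nJ(\nu)=2-2I$.
\end{proof}

\subsection{Examples}

\paragraph{One bidder.} Without competition the cost vanishes, which corresponds to the limiting case $\nu=\delta_1$. Then $\Phi(z)=(z_1+z_2-4+\sqrt2)_+$, so $\Psi(1,0)=2$ and $\Psi(1,1)=4-\sqrt2$. Dividing by three returns the prices of~\cite{MV06}.

\paragraph{Two bidders.} Any $\nu$ and any transport plan bound the revenue from above, because $T(\nu)$ is a maximum over plans. Let $a=(a_1,a_2)$ be uniform on $[0,1]^2$. For $a_1\ge a_2$ put $z=(2,2)-(\frac32a_1-\frac56a_2,\frac23a_2)$, and extend by symmetry. This map preserves area. Pair $z$ with $(f(a_1),f(a_2))$, where $f(a)=1-\frac{14}{27}a-\frac5{108}a^2$, and pair the rest of $[0,2]^2$ with the origin. Substitution into $J$ bounds the revenue by $2-2\int_0^1f^2<0.8947$. For comparison, \cite{Cert26} reports Atashbar's enclosure $[0.8936,0.8940]$ of the optimum.

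\section{The Regions of the Optimal Auction}\label{sec:regions}

From now on $\nu$ is the minimizer of $J$, and we write types as $(x,y)$. For $t\ge0$ let
\[
Q(t)=\max\{q\in[0,1]:h(q)\le t\}.
\]
This function is right continuous, takes values in $\supp\nu$, and has $Q(0)=q_0$. By Theorems~\ref{thm:formula} and~\ref{thm:auction}, each virtual value has the distribution function $G(t)=B(Q(t))$.

The exclusion set $Z$ is convex, symmetric and decreasing. Let $D=(d,d)$ be its last point on the diagonal, and define
\[
s(y)=\max\{x:(x,y)\in Z\},\qquad \sigma(y)=-s'(y+),\qquad g(y)=\max\big(\{0\}\cup\{x:\varphi_2(x,y)=0\}\big).
\]
The function $s$ is concave and nonincreasing on $[0,s(0)]$, with $s(d)=d$. The curve $x=g(y)$ plays the role of Myerson's reserve price for the second good. Finally, let $b=\max\{y:g(y)=1\}$ and $r(y)=3(g(y)-s(y))$.

\begin{theorem}[Regions]\label{thm:regions}
We have $0\le b<d<s(0)\le2/3$. The function $g$ is continuous and nonincreasing on $(0,d]$, and $g=s$ on $[d,s(0)]$. Moreover:
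\begin{enumerate}
\item Each virtual value is nondecreasing in both coordinates.
\item On $A=\{0<y\le d,\ s(y)<x\le g(y)\}$,
\[
\varphi(x,y)=\big(3(x-s(y)),\,0\big),\qquad u(x,y)=\frac13\int_0^{3(x-s(y))}Q .
\]
The symmetric formulas hold on the mirror image of $A$. Both virtual values are positive on the set $W$ of all other interior types outside $Z$.
\item For $0<y\le b$ we have $s(y)=2/3$. If $n=2$, then $b>0$.
\item On $(b,d)$ we have $q_0\le\sigma\le1$, and $r$ is nonincreasing and not identically zero. If $s$ is differentiable at $y\in(b,d)$, then $(q_0/\sigma(y),q_0)$ is a subgradient of $u$ at $(g(y),y)$. In particular,
\begin{equation}\label{eq:link}
h\big(q_0/\sigma(y)\big)=r(y).
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:regions}. With two bidders, a type whose second value is below $b$ competes only for the first good. Her virtual value is $3x-2$, so her reserve is the single-buyer price $2/3$. Above $b$, the reserve falls as her second value rises.

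\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=5]
\filldraw[fill=black!25] (0,0)--(.667,0)--(.667,.15)..controls(.63,.22)and(.52,.34)..(.43,.43)..controls(.34,.52)and(.22,.63)..(.15,.667)--(0,.667)--cycle;
\draw (0,0) rectangle (1,1);
\draw (1,.15)..controls(.8,.16)and(.56,.31)..(.43,.43)..controls(.31,.56)and(.16,.8)..(.15,1);
\fill (.43,.43) circle (.009) node[above right]{$D$};
\node at (.24,.24){$Z$}; \node at (.83,.07){$A$}; \node at (.72,.72){$W$};
\node at (.85,.25){\small $x=g(y)$};
\node[right] at (1,.15){$b$}; \node[below] at (.667,0){$2/3$};
\end{tikzpicture}
\caption{The regions for two bidders (schematic).}
\end{figure}

\section{No Optimal Auction Is Tame}\label{sec:tame}

\begin{definition}[Tame sets and functions]
A \emph{polynomially bounded o-minimal structure} is a family of subsets of the spaces $\R^N$ with three properties. First, it contains the semialgebraic sets and is closed under Boolean operations, products and projections. Second, its subsets of $\R$ are finite unions of points and intervals. Third, every function $\R\to\R$ whose graph belongs to it grows at most polynomially at $+\infty$.

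Fix any such structure. A set is \emph{tame} if it belongs to the structure, and a function is tame if its graph does.
\end{definition}

The semialgebraic sets form one such structure. A larger one is generated by all real powers and all analytic functions restricted to compact boxes. We need only the following standard facts~\cite{DM96,Mil94}.
\begin{itemize}
\item[(T1)] Anything defined from tame sets by a first-order formula is tame, including interiors, closures and derivatives. A tame set has positive measure if and only if its interior is nonempty.
\item[(T2)] A tame function on an interval is $C^1$ outside a finite set.
\item[(T3)] A tame function $f$ on $(0,\eta_0)$ either vanishes near $0$ or satisfies $f(\eta)=(c+o(1))\eta^\beta$ as $\eta\downarrow0$, with $c\ne0$ and $\beta\in\R$.
\end{itemize}

\begin{theorem}[Impossibility Theorem]\label{thm:main}
Let $n\ge2$. No optimal auction has a tame allocation rule, and in no optimal auction does any bidder have a tame interim allocation. Both statements remain true after modifications on null sets.
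\end{theorem}

The theorem follows from two propositions, proved in Appendix~\ref{app:tame}.

\begin{proposition}\label{prop:slope}
If $s$ and $g$ are tame, then $Q$ is $C^1$ on some interval $[0,t_1]$, with $Q'>0$.
\end{proposition}

\begin{proposition}\label{prop:corner}
If $Q$ is $C^1$ with $Q'>0$ on some interval $[0,t_1]$, then $g$ is not tame.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S=\{\varphi_2>0\}\cap(0,1)^2$. Fix an optimal auction. We show that either kind of tameness makes $S$ equal to a tame set up to a null set.

Consider the interim allocation first. By Theorem~\ref{thm:auction}(3), almost every type outside $S$ wins good 2 with probability at most $G(0)^{n-1}=q_0$. Almost every type in $S$ wins it with a larger probability, because $\{0<\varphi_2<t\}$ has positive area for every $t>0$. So $S$ agrees almost everywhere with a superlevel set of the interim allocation.

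Now suppose that the allocation rule is tame. Up to a null set, $X\setminus Z$ consists of the types of bidder 1 that have a chance of winning something against a set of rival profiles of positive measure. By (T1), this condition defines a tame set. Hence $U=\{y>x\}\setminus Z$ is tame up to a null set. In the interior of $U$, the value $\varphi_2$ is positive, and it is arbitrarily small near $D$. Therefore, up to a null set, $S$ consists of the types that have a chance of winning good 2 against a set of profiles in $U^{n-1}$ of positive measure. This again defines a tame set.

In both cases, the closure of $S$ is the closure of the interior of a tame set. Since $S$ is open and increasing, it is the interior of its closure, and so it is tame. Then $g$ is tame. So is $s$, because the interior types in $Z$ are those outside $S$ and its mirror image. Propositions~\ref{prop:slope} and~\ref{prop:corner} now give a contradiction.
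\end{proof}

\begin{mdframed}[style=boxed]
\textbf{Interpretation of the Obstruction:} Let $w$ be the difference between the two winning probabilities. Near $D$, it is almost harmonic in the wedge between the diagonal and the reserve curve. It vanishes on the diagonal and has almost no flux through the curve. In a wedge of opening $\theta_0$, it must therefore grow with exponent $\pi/(2\theta_0)$.

Equation~\eqref{eq:link} also makes $w$ proportional, on the curve, to the curve's distance from the line $x+y=2d$. If the curve leaves this line at a positive angle, then $w$ grows linearly, but the wedge is acute and demands faster growth. If the curve is tangent to the line with exponent above one, then $w$ grows faster than linearly, but the wedge is a right angle and demands linear growth. No power law is consistent. A formal calculation, which we neither prove nor use, suggests that at distance $\rho$ from $D$ the curve departs from the line by an amount of order $\rho/\log(1/\rho)$.
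\end{mdframed}

\section{Conclusions}

For two uniform goods, the optimal menu is obtained from one Brenier map, and a strongly convex problem selects that map. As soon as there are two bidders, no algebraic or subanalytic rule implements the menu. Optimization over a class of such rules, however rich the class, cannot produce an exactly optimal auction.

Three questions remain open. The matrix identity behind~\eqref{eq:square} is special to two goods; we expect Theorem~\ref{thm:main} to hold for more goods, but have not proved it. We do not know whether descriptions that use the unrestricted exponential and logarithm are also impossible. Finally, our results concern Bayesian incentives, and leave open whether the optimal dominant-strategy auction in the same market is tame.

\appendix

\section{Submodularity -- Proof of Lemma~\ref{lem:super}}\label{app:super}

Let $\mu=3\delta_0+\nu\otimes\nu$. Let $\mathcal K$ be the set of functions on $[0,2]^2$ that are convex, nondecreasing, supermodular, $1$-Lipschitz in each coordinate, and zero at the origin. It is convex and compact in the uniform norm. For $\eps>0$ and $f\in\mathcal K$ define
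\[
f^\sharp(q)=\eps\log\int_{[0,2]^2}e^{(q\cdot z-f(z))/\eps}\,dz,\qquad
\hat f(z)=\eps\log\int e^{(q\cdot z-f^\sharp(q))/\eps}\,d\mu(q).
\]
In each case, the mixed derivative is $1/\eps$ times the covariance of the two coordinates under the normalized integrand.

By the FKG inequality, a log-supermodular density with respect to a product measure on $\R^2$ has nonnegative covariance. Applied in the variables $(z_1,-z_2)$, this shows that $f^\sharp$ is submodular. Applied again, it shows that the part of the second integrand carried by $\nu\otimes\nu$ has nonnegative covariance. Mixing a distribution on the positive quadrant with an atom at the origin preserves this property. Hence $\hat f-\hat f(0)\in\mathcal K$.

By Schauder's theorem, the continuous map $f\mapsto\hat f-\hat f(0)$ has a fixed point $f_\eps$. The measure
\[
\pi_\eps=e^{(q\cdot z-f_\eps(z)-f_\eps^\sharp(q))/\eps}\,dz\,d\mu(q)
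\]
has second marginal $\mu$. Its first marginal is a constant multiple of Lebesgue measure, and the constant is one because the total masses agree.

Along a subsequence $\eps\to0$, we have $f_\eps\to f$ uniformly and $\pi_\eps\to\pi$ weakly. By Laplace's method, $f_\eps^\sharp$ converges locally uniformly on $\R^2$ to the conjugate $f^*$. So $\pi$ is concentrated on $\{f(z)+f^*(q)=q\cdot z\}$, which means that $\nabla f$ pushes Lebesgue measure to $\mu$. Thus $f=\Phi$, and $\Psi=f^*$ is a limit of submodular functions.\qed

\section{The Regions -- Proof of Theorem~\ref{thm:regions}}\label{app:regions}

\subsection{The Virtual Values}

At an interior type, $\varphi_k=h(q_k)$ for every subgradient $q$ of $u$. Since $u$ is convex and supermodular, each $\varphi_k$ is nondecreasing in both coordinates. Convexity and symmetry give $\varphi_1\ge\varphi_2$ on $\{x\ge y\}$. Also $\varphi=0$ on $Z$. Identity~\eqref{eq:identity} with compactly supported $v$ gives
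\begin{equation}\label{eq:div}
\partial_x\varphi_1+\partial_y\varphi_2=3\cdot\mathbf 1_{X\setminus Z}
\end{equation}
in the sense of distributions. Both terms are nonnegative, so both are functions with values in $[0,3]$. The cross derivatives are nonnegative too. Hence
\begin{equation}\label{eq:growth}
\varphi_1+\varphi_2\text{ increases by at least }3\lambda\text{ along any displacement }\lambda(1,1)\text{ outside }Z.
\end{equation}
In particular, $\varphi\ne0$ at interior types outside $Z$, and $\varphi_2>0$ at those with $y\ge x$. So $g=s$ on $(d,s(0)]$ and $g=0$ above $s(0)$. The function $g$ is nonincreasing and left continuous, with $g(0)=1$. Since $Z\subset\{x+y\le2d\}$, we have $\sigma\le1$ on $(0,d)$.

Define
\[
m(x,y)=\int_0^x\varphi_2(x',y)\,dx' .
\]
This function is convex in $x$ and nondecreasing in $y$. Integrating~\eqref{eq:div} in $x$, we find that for $0<y<s(0)$ it is $C^1$ in $y$, with
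\begin{equation}\label{eq:stream}
\partial_ym=3(x-s(y))_+-\varphi_1 .
\end{equation}
Thus $\varphi_1\le3(x-s(y))_+$. Equality holds when $x\le g(y)$, because then $m(x,y')=0$ for all $y'\le y$. We always have $\partial_xu\le Q(\varphi_1)$, with equality unless $\varphi_1$ is one of the countably many values at which $h$ is flat. Therefore
\begin{equation}\label{eq:ubar}
u(x,y)\le\frac13\int_0^{3(x-s(y))_+}Q,\qquad\text{with equality when }x\le g(y).
\end{equation}
This proves the formulas of Part 2 for $y<d$. For $0<y<b$ we get $1=\varphi_1(1,y)=3(1-s(y))$, so $s(y)=2/3$. If $b=d$, then $Z=[0,2/3]^2$, which has the wrong area. Hence $b<d$.

Let $s$ be differentiable at $y\in(b,d)$, and consider the interior point $P=(g(y),y)$. By~\eqref{eq:ubar}, $u\le u(P)$ along the horizontal translate of the curve $x=s(y')$ that passes through $P$. So every subgradient $q$ at $P$ satisfies $q_2=\sigma(y)q_1$. It also satisfies $q_2\le q_0$, since $\varphi_2(P)=0$. To the right of $P$ we have $\varphi_2>0$, so a limit of subgradients from the right has $q_2\ge q_0$. This limit must be $(q_0/\sigma(y),q_0)$.

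This proves~\eqref{eq:link} and $\sigma\ge q_0$, which extends to $[b,d]$ because $\sigma$ is nondecreasing and right continuous. In particular $s(0)>d$, so $s$ is Lipschitz on $[0,d']$ for some $d'>d$.

\subsection{A Convexity Restriction on the Reserve Curve}

For $0<x<1$ let $\Gamma(x)=\max\{y:\varphi_2(x,y)=0\}$, a nonincreasing function. For $0<\Gamma(x)<y<s(0)$ put
\[
m_0(x,y)=3\int_{\Gamma(x)}^y\big(s(\Gamma(x))-s(y')\big)\,dy',
\]
and put $m_0(x,y)=0$ if $y\le\Gamma(x)$. The function $m_0$ depends only on the two boundary curves. The next lemma says that it is close to $m$, which is convex in $x$.

\begin{lemma}\label{lem:minorant}
Let $L$ be the Lipschitz constant of $h$, and suppose that $0<\Gamma(a)<y<s(0)$. Then $m(\cdot,y)\le m_0(\cdot,y)$ on $(0,a]$, and
\[
\int_0^a(m_0-m)(x,y)\,dx\le L\,\big(Q(\varphi_2(a,y))-q_0\big)\,\big(y-\Gamma(a)\big)^2 .
\]
\end{lemma}
\begin{proof}
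If $\Gamma(x)\ge y$, both functions vanish. Otherwise $x\ge s(\Gamma(x))$ and $\varphi_1(x,\Gamma(x))=3(x-s(\Gamma(x)))$. Then~\eqref{eq:stream} gives
\[
(m_0-m)(x,y)=\int_{\Gamma(x)}^y\big[\varphi_1(x,y')-\varphi_1(x,\Gamma(x))\big]dy'\ \ge0 .
\]
Let $V(x)=\min_\eta\{u(x,\eta)-q_0\eta\}$. This function is convex, and the minimum is attained at $\eta=\Gamma(x)$. Where $V$ is differentiable, $(V'(x),q_0)$ is a subgradient of $u$ at $(x,\Gamma(x))$.

Let $\omega(x,y')=\int_0^{y'}(\partial_yu(x,\eta)-q_0)_+\,d\eta$. It is nondecreasing in $x$ by supermodularity, and it equals $u(x,y')-q_0y'-V(x)$ when $y'>\Gamma(x)$. For almost every such $x$,
\[
\varphi_1(x,y')-\varphi_1(x,\Gamma(x))=h(\partial_xu(x,y'))-h(V'(x))\le L\,\partial_x\omega(x,y').
\]
Integrate in $x$, and then over $y'\in(\Gamma(a),y)$. The claim follows from the bound $\omega(a,y')\le(Q(\varphi_2(a,y))-q_0)(y-\Gamma(a))$.
\end{proof}

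\subsection{Completing the Proof}

Suppose that $g$ jumps at some $y^*\in[b,d]$ with $y^*>0$, so that $x_0=g(y^*+)<x_1=g(y^*)$. Note that $x_0\ge s(y^*)>0$. We have $\Gamma=y^*$ on $(x_0,x_1)$ and $\Gamma>y^*$ on $(0,x_0)$. As $H\downarrow0$, the function $H^{-2}m_0(\cdot,y^*+H)$ converges boundedly, almost everywhere on $(0,x_1)$, to the step function $\frac32\sigma(y^*)\mathbf 1_{x>x_0}$. For $a\in(x_0,x_1)$ we have $Q(\varphi_2(a,y^*+H))\to q_0$. By Lemma~\ref{lem:minorant}, the convex functions $H^{-2}m(\cdot,y^*+H)$ converge to the same step function in $L^1_{\rm loc}(0,x_1)$. This is impossible, because $\sigma(y^*)>0$.

Hence $g$ is continuous on $(0,d]$ and $g(d)=g(d+)=d$. By~\eqref{eq:link} and continuity, $r$ is nonincreasing on $(b,d]$.

Suppose that $r$ vanishes on $(b,d)$. Then $b=0$, since otherwise $g$ would jump from $1$ to $2/3$ at $b$. Also $\sigma=1$ on $(0,d)$ by~\eqref{eq:link}. So $Z$ is a triangle of area $s(0)^2/2\le2/9$, a contradiction.

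Finally, let $n=2$. Then $q_0=G(0)=\frac13+|A|>\frac13$. If $b=0$, then $\sigma\ge q_0$ throughout. So $Z$ lies in $\{x+q_0y\le\frac23,\ y+q_0x\le\frac23\}$, which has area $4/(9(1+q_0))<1/3$. Hence $b>0$.\qed

\section{Omitted Proofs from Section~\ref{sec:tame}}\label{app:tame}

\subsection{The Density of Virtual Values at Zero -- Proof of Proposition~\ref{prop:slope}}

Assume that $s$ and $g$ are tame.

\paragraph{Step 1: $Q$ follows a power law.} By Theorem~\ref{thm:regions}, $r$ takes every small value $t>0$ on $(b,d)$. Let $y(t)$ be the largest point at which it does, and put $\tilde Q(t)=q_0/\sigma(y(t))$. This function is tame. By (T2) and~\eqref{eq:link}, for small $t>0$ it is $C^1$ and satisfies $h(\tilde Q(t))=t$. Since $\tilde Q(t)\le Q(t)<\tilde Q(t')$ for $t'>t$, we have $Q=\tilde Q$ there. By (T3),
\[
Q(t)-q_0=(c+o(1))\,t^\alpha,\qquad c>0.
\]
Here $0<\alpha\le1$, because $Q$ is right continuous and $h$ is Lipschitz. If $\alpha=1$, then (T3) applied to $Q'$ gives $Q'(t)\to c$, and we are done. So assume that $\alpha<1$. We will show that there are then too few types with a small positive virtual value.

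\paragraph{Step 2: $g$ is H\"older on $(b,d]$ with an exponent $\kappa\le1$ such that $\kappa+1/\alpha>2$.}
By (T2), $g$ is $C^1$ outside finitely many points of $[b,d]$, among which we include $b$ and $d$. By (T3), on each side of such a point $y^*$ within $[b,d]$, either $g'$ vanishes or $|g'|$ is asymptotic to a multiple of $|y-y^*|^{\kappa'-1}$. We have $\kappa'>0$ because $g$ is bounded. Let $\kappa$ be the minimum of $1$ and these exponents. Then $g$ is $\kappa$-H\"older on $(b,d]$.

Suppose that $\kappa+1/\alpha\le2$. Then $\kappa<1$, so $\kappa$ is attained at some $y^*$. Put $x^*=g(y^*+)$. As $\eta\downarrow0$,
\[
g(y^*+\eta)=x^*-(c_++o(1))\eta^\kappa,\qquad\text{and, if }y^*>b,\quad g(y^*-\eta)=x^*+(c_-+o(1))\eta^\kappa,
\]
with $c_\pm\ge0$. (If $y^*=d$ then $c_+=0$, since $g=s$ is Lipschitz just above $d$.) There are two cases:
\begin{itemize}
\item[(i)] $c_+>0$. Put $I=(-\infty,0)$.
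\item[(ii)] $c_+=0$, $y^*>b$ and $c_->0$. Put $I=\R$.
\end{itemize}
For $\xi\in I$ consider the point $(x,y)=(x^*+H^\kappa\xi,\ y^*+H)$ as $H\downarrow0$. Locally uniformly in $\xi$, we have $0<x<1$, $\Gamma(x)>0$ and $(y-\Gamma(x))_+=O(H)$. Hence $m\le m_0=O(H^2)$.

By monotonicity, $\varphi_2(x,y)\le m(x+\ell,y)/\ell$. Taking for $\ell$ a small multiple of $H^\kappa$ gives $\varphi_2=O(H^{2-\kappa})$. So
\[
Q(\varphi_2)-q_0=O(H^{\alpha(2-\kappa)})=O(H).
\]
By Lemma~\ref{lem:minorant}, the integral of $H^{-2}(m_0-m)$ with respect to $\xi$ over a compact subset of $I$ is $O(H^{1-\kappa})$, which tends to zero. The functions $H^{-2}m$ are convex and locally bounded in $\xi$. Along a subsequence they converge to a convex function on $I$, and $H^{-2}m_0$ has the same limit in $L^1_{\rm loc}(I)$.

In case (i), this limit is $\frac32\sigma(y^*)\big(1-|\xi/c_+|^{1/\kappa}\big)_+^2$. It is nondecreasing and nonconstant, and its slope tends to zero as $\xi\uparrow0$. So it is not convex. In case (ii), the limit is zero for $\xi<0$ and at least $\frac32q_0$ for $\xi>0$. So it is not continuous. Both cases are impossible.

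\paragraph{Step 3: the width of the band $\{0<\varphi_2\le t\}$.}
Let $t\downarrow0$, and put
\[
G_0=G(0)=\tfrac13+|A|,\qquad\delta=G(t)-G_0=|\{0<\varphi_2\le t\}|,\qquad \eps=Q(t)-q_0 .
\]
Since $G=B\circ Q$, we have $\eps=(1+o(1))\,\delta\,(n-1)q_0/G_0$. Also $t=O(\delta^{1/\alpha})$. So $t=o(\delta)$, and $t\delta^\kappa=o(\delta^2)$ by Step 2.

Fix a small $\eta>0$, and let $H=\eta\delta$. Put $g_t(y)=\max(\{0\}\cup\{x:\varphi_2(x,y)\le t\})$. We claim that, uniformly over the points $y\in(b,d-H)$ at which $s$ is differentiable,
\begin{equation}\label{eq:width}
g_t(y+H)-g(y)\le(1+o(1))\,\delta\,\frac{5+4r(y)}{12\,G_0}.
\end{equation}
The right side is less than $3\delta$, because $r\le1$ and $G_0\ge1/3$. So it suffices to bound $\ell=\min\{g_t(y+H)-g(y),3\delta\}$, and we may assume $\ell>0$.

On the rectangle $R=(g(y),g(y)+\ell)\times(y,y+H)$ we have $0<\varphi_2\le t$. Consequently, on $R$,
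\[
q_0\le\partial_yu\le q_0+\eps,\qquad 0\le m\le t\,\big(\ell+g(y)-g(y+H)\big)=o(H^2).
\]
Put $q^*=q_0/\sigma(y)$. By Theorem~\ref{thm:regions}(4), convexity and supermodularity, $\partial_xu\ge q^*$ on $R$.

Let $\chi$ be a smooth probability density supported in $(y,y+H)$, with $\int|\chi''|=O(H^{-2})$. On each vertical segment of $R$, equation~\eqref{eq:stream} gives
\[
\int\chi\,d\varphi_1(x,\cdot)=3\int\chi\sigma-\int\chi''\,m(x,\cdot)\ \ge\ 3\sigma(y)-o(1).
\]
The function $\partial_xu(x,\cdot)$ is nondecreasing. So~\eqref{eq:lip} and the concavity of $B$ give $d\varphi_1(x,\cdot)\le\frac94B'(q^*)\,d(\partial_xu)(x,\cdot)$. Integrating in $x$,
\[
\ell\,(3\sigma(y)-o(1))\le\tfrac94B'(q^*)\int\chi\,\big[\partial_yu(g(y)+\ell,\cdot)-\partial_yu(g(y),\cdot)\big]\le\tfrac94B'(q^*)\,\eps .
\]
Now $B'(q^*)/\sigma(y)=B(q^*)/((n-1)q_0)$ and $\sigma(y)\ge q_0$. Hence $\ell\le(1+o(1))\frac34\delta B(q^*)/G_0$. Finally, $q^*\le Q(r(y))$ by~\eqref{eq:link}. So~\eqref{eq:F} yields
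\[
B(q^*)\le B(Q(r(y)))=F(Q(r(y)))\le\frac{5+4r(y)}9 ,
\]
which proves~\eqref{eq:width}.

\paragraph{Step 4: the area of the band.}
We have $\delta=\int_0^1(g_t-g)\,dy$. Heights below $b$ contribute nothing, and heights in $(b,b+H)$ contribute at most $H$.

Heights above $d$ contribute $O(t)$. Indeed, $\varphi_2>t$ on $[d+t,1]^2$ by~\eqref{eq:growth} and symmetry. So a point of the band with $y\ge d+t$ lies above the diagonal and has $0<\varphi_1+\varphi_2\le2t$. By~\eqref{eq:growth}, such points occupy area $O(t)$.

For $y\in(b+H,d)$, write
\[
g_t(y)-g(y)=[g_t(y)-g(y-H)]+[g(y-H)-g(y)].
\]
The first bracket is bounded by~\eqref{eq:width}, and the second integrates to at most $H$. Altogether $\delta\le(\vartheta+2\eta+o(1))\,\delta$, where
\[
\vartheta=\int_b^d\frac{5+4r(y)}{12\,G_0}\,dy\le\frac{\frac5{12}d+|A|}{\frac13+|A|}\le\frac{\frac5{18}+|A|}{\frac13+|A|}<1 .
\]
For small $\eta$ this is a contradiction. Hence $\alpha=1$.\qed

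\subsection{The Singularity on the Diagonal -- Proof of Proposition~\ref{prop:corner}}

Shrink $t_1$ so that $d+t_1<s(0)$. Let $N$ be the open set of interior types with $\varphi_1,\varphi_2<t_1$, and let $N_+=N\cap\{x>y\}$. By~\eqref{eq:growth}, $y<d+t_1$ on $N_+$, so $s$ is Lipschitz at all heights that occur in $N_+$. By \emph{the arc} we mean the set of points $(g(y),y)$ with $b<y<d$ and $r(y)<t_1$. It is the part of $\partial W$ that lies in $N_+$.

\paragraph{Step 1: a linear boundary value problem.}
On $W\cap N$ we have $\nabla u=(Q(\varphi_1),Q(\varphi_2))$. By~\eqref{eq:div}, $\partial_{xx}u$ and $\partial_{yy}u$ are bounded there. By convexity, so is $\partial_{xy}u$. Define
\[
w=Q(\varphi_1)-Q(\varphi_2),\qquad \mathbf a=\operatorname{diag}\big(1/Q'(\varphi_1),\,1/Q'(\varphi_2)\big).
\]
The function $w$ is continuous on $N$, odd under reflection in the diagonal, and nonnegative on $N_+$. On $W\cap N$ it equals $\partial_xu-\partial_yu$, has bounded gradient, and satisfies $(\partial_x-\partial_y)\varphi=\mathbf a\nabla w$. So $\dv(\mathbf a\nabla w)=0$ in $W\cap N$. The matrix $\mathbf a$ is continuous and uniformly elliptic, and at $D$ it is a multiple of the identity.

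Consider the field $\varphi-(3(x-s(y))_+,0)$ on $N_+$. It is continuous, vanishes outside $W$, and has bounded derivatives in $W$. So it is locally Lipschitz. By~\eqref{eq:div} it is divergence free, and hence so is its derivative under $\partial_x-\partial_y$. That derivative is zero almost everywhere outside $W$, and equals $\mathbf a\nabla w-(3(1-\sigma),0)$ in $W$.

On the arc, \eqref{eq:link} gives $w=q_0/\sigma-q_0$. (Where $r=0$, use $\sigma\le1$.) This holds at every point of the arc, since $w$ is continuous and $\sigma$ is right continuous. Equivalently,
\begin{equation}\label{eq:arc}
1-\sigma=\sigma w/q_0 .
\end{equation}
We test the divergence-free field and integrate its second term along horizontal lines. For every Lipschitz $\zeta$ with compact support in $N_+$, this gives
\begin{equation}\label{eq:robin}
\int_W\mathbf a\nabla w\cdot\nabla\zeta+\int_b^d\frac{3\sigma(y)}{q_0}\,(w\zeta)(g(y),y)\,dy=0 .
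\end{equation}

Use the coordinates $\tau=x-y$ and $\xi=x+y-2d$. Since $g$ is continuous and nonincreasing, the arc is the graph $\xi=\gamma(\tau)$ of a $1$-Lipschitz function with $\gamma(0+)=0$, and $W$ lies above it. The second term of~\eqref{eq:robin} equals $-\int_{W\cap\{y<d\}}(3\sigma/q_0)\,\partial_x(w\zeta)$. Flatten the arc by $(\tau,\xi)\mapsto(\tau,\xi-\gamma(\tau))$ and reflect $w$ evenly. The result solves a uniformly elliptic equation in divergence form with bounded coefficients. Thus Harnack's inequality and the local H\"older estimate \cite[Theorems 8.20 and 8.24]{GT01} hold up to the arc, as does the local energy estimate. Their constants stay bounded when we magnify around $D$, because magnification by $1/\lambda$ multiplies the lower-order coefficients by $\lambda$.

\paragraph{Step 2: the values of $w$ on the arc.}
First, $r>0$ on $(b,d)$. Otherwise, by Theorem~\ref{thm:regions}(4), $r$ has a smallest zero $y_0\in(b,d)$. The point $(g(y_0),y_0)$ lies on the arc, and $w$ vanishes there. By Harnack's inequality, $w$ vanishes on a neighborhood of this point in the arc. Then so does $r$, contrary to the choice of $y_0$.

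Next, $s(y)=d+\int_y^d\sigma$, so on the arc
\[
r(y)=3\gamma(\tau)+3\int_y^d(1-\sigma).
\]
The integral lies between $0$ and $(d-y)(1-\sigma(y))$. We have $w=Q(r)-q_0=(Q'(0)+o(1))\,r$ as $y\uparrow d$. So by~\eqref{eq:arc} the integral is $o(r)$. Hence $\gamma(\tau)>0$ for small $\tau>0$, and
\begin{equation}\label{eq:prop}
w=(3Q'(0)+o(1))\,\gamma(\tau)\qquad\text{on the arc, as }\tau\downarrow0 .
\end{equation}

\paragraph{Step 3: no power law is possible.}
Suppose that $g$ is tame. Then so is $\gamma$. By (T3),
\[
\gamma(\tau)=(c_1+o(1))\tau^\beta,\qquad\gamma'(\tau)=(c_1\beta+o(1))\tau^{\beta-1},\qquad c_1>0,
\]
and $\beta\ge1$ because $\gamma$ is Lipschitz. Under magnification around $D$, the region $W\cap\{x>y\}$ converges to a sector $\Sigma$. One side of $\Sigma$ is the diagonal. The other is the ray $\xi=c_1\tau$ if $\beta=1$, and the ray $\xi=0$ if $\beta>1$. So its opening $\theta_0$ satisfies
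\begin{equation}\label{eq:angle}
0<\theta_0<\pi/2\ \text{ if }\beta=1,\qquad\theta_0=\pi/2\ \text{ if }\beta>1 .
\end{equation}

Let $w_\lambda=\lambda^{-\beta}w(D+\lambda\,\cdot)$. By~\eqref{eq:prop}, on the magnified arc $w_\lambda$ converges to $c_2\rho^\beta$ as $\lambda\downarrow0$. Here $c_2>0$, and $\rho$ is the distance from the vertex. By Harnack's inequality, the functions $w_\lambda$ are locally uniformly bounded up to the arc, away from the diagonal. They are odd in $\tau$, and nondecreasing in $\tau$ because $u$ is convex. So they are also bounded near each point of the diagonal side other than the vertex.

By the H\"older and energy estimates, a subsequence converges away from the vertex, locally uniformly and weakly in $H^1_{\rm loc}$. Near the arc this is understood in the flattened coordinates, whose derivatives converge. In the limit, $\mathbf a$ becomes a multiple of the identity and the second term of~\eqref{eq:robin} disappears. So the limit $w_0$ is nonnegative and harmonic in $\Sigma$, and vanishes on the diagonal. On the other side it equals $c_2\rho^\beta$ and satisfies the homogeneous Neumann condition in the weak sense.

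By even reflection, $w_0$ is harmonic across that side. Its Cauchy data there determine it:
\[
w_0=c_2\,\rho^\beta\cos(\beta\theta),\qquad0\le\theta\le\theta_0,
\]
where $\theta$ is the angle measured from that side. Since $w_0\ge0$ and $w_0$ vanishes at $\theta=\theta_0$, we must have $\beta\theta_0=\pi/2$. This contradicts~\eqref{eq:angle} in both cases.\qed

\end{document}
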